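\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\jp}{\langle j^{\phi}\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Vacuum current and magnetic back-reaction of a cosmic string in de Sitter spacetime with two Robin boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacuum current of a charged scalar field around a flux-carrying cosmic string that crosses two flat plates in $(D+1)$-dimensional de Sitter spacetime. This current was known for two Dirichlet or two Neumann plates. We obtain it in all three regions for every stable choice of Robin coefficients, and we find the exact range of masses in which it is finite. We prove that the current keeps one direction throughout a region if and only if the de Sitter index $\nu$ is real. In that case its magnitude is strictly monotonic in each Robin parameter and in the mass. For imaginary $\nu$ it reverses infinitely often. Between the plates the total current decays exponentially, except on one critical curve of boundary conditions, and this screening halves the logarithmic frequency of the reversals. For $D=3$ we also solve the time-dependent semiclassical Maxwell equations at leading order. The magnetic flux generated by the plates is finite without a core cutoff. For real $\nu$ it is strictly monotonic in the Robin parameters: it opposes the fractional flux of the string for Neumann plates and reinforces it for Dirichlet plates.
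\end{abstract}

\section{Introduction}\label{Int}

De Sitter (dS) spacetime is the standard approximation to an inflationary epoch, and its symmetry makes many problems of quantum field theory solvable \cite{BD}. The expansion amplifies the long-wavelength fluctuations of light fields. Vacuum expectation values (VEVs) in dS space are therefore very sensitive to boundaries and defects that alter the bottom of the spectrum.

Cosmic strings are defects of this kind \cite{VS}. The geometry outside a thin straight string is conical, and the core may carry a magnetic flux. Through the Aharonov--Bohm effect, the fractional part of the flux drives an azimuthal vacuum current. For scalar fields in a locally flat background this current was calculated in \cite{Sri,SV,BMM}, and its magnetic field was studied in \cite{SV,SGT}. Its sign in flat space without an angle deficit can be read off from the formula in \cite{SB}. The current in dS space was found in \cite{BBM}, where damped oscillations were observed for heavy fields.

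Boundaries modify these effects. Two Robin plates in dS space without a string were treated in \cite{ESV}, where it was noted that the plates can remove infrared divergences. Casimir densities for Robin plates orthogonal to a string in flat space were obtained in \cite{BSA}. The field squared and energy-momentum tensor for one plate and a string in dS space were found in \cite{One}, and the current for one Robin brane in anti-de Sitter space in \cite{AdS}.

The closest work is that of Oliveira dos Santos, Santana Mota and Bezerra de Mello \cite{Source}. They set up the problem of a string and two Robin plates in dS space, and they evaluated the current when both plates are Dirichlet or both are Neumann. Their derivation uses an Abel--Plana representation that holds for $\re\nu<1$ \cite{ESV}, with $\nu$ defined in \eqref{nu}. For minimal coupling in $D=3$ this excludes all masses with $m^2a^2\le5/4$, where $a$ is the dS radius. They left the back-reaction of the current as an open problem.

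Here we treat independent Robin coefficients and all masses. We write the total current as one integral of three explicit factors, Eq.~\eqref{main}, which describe the expansion, the string and the plates. From it we derive the sharp existence condition \eqref{nuc}, the sign and monotonicity laws of Subsection \ref{Sign}, the screening law \eqref{screen} and the reversal law \eqref{rev}. We then solve the Maxwell part of the back-reaction problem at leading order in $D=3$, with the results \eqref{flux} and \eqref{order}. To our knowledge, the sign law at arbitrary angle deficit, the screening law and the induced flux are new in this geometry even for Dirichlet and Neumann plates.

Section \ref{model} describes the background and the modes. In Section \ref{WF} we express the Wightman function through heat kernels. The current is analyzed in Section \ref{Current} and its magnetic flux in Section \ref{Back}. Section \ref{Conc} collects the results. We use Heaviside--Lorentz units with $\hbar=1$ and unit speed of light. In estimates, $c$ is a positive constant that may change from line to line.

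\section{Background Geometry and Field Modes}\label{model}

For $D\ge3$ we take the line element
\begin{equation}
ds^2=\frac{a^2}{\eta^2}\left(d\eta^2-dr^2-r^2d\phi^2-dz^2-d\vec x_\parallel^{\,2}\right).
\end{equation}
Here $\phi$ has period $2\pi/q$ with $q\ge1$, and $\vec x_\parallel\in\mathbb R^{D-3}$. The coordinate $\eta>0$ is minus the conformal time, so it grows toward the past. The field obeys
\begin{equation}
(g^{\mu\lambda}D_\mu D_\lambda+m^2+\xi R)\varphi=0,\qquad D_\mu=\nabla_\mu+ieA_\mu .
\end{equation}
A flux $\Phi$ along the string corresponds to the constant potential $A_\phi=-q\Phi/2\pi$. We define
\begin{equation}\label{nu}
\alpha=\frac{eA_\phi}{q}=-\frac{e\Phi}{2\pi},\qquad
\nu=\sqrt{D^2/4-m^2a^2-\xi D(D+1)} .
\end{equation}
The index $\nu$ is either real and nonnegative, or equal to $i|\nu|\ne0$.

The plates lie at $z=0$ and $z=L$. As in \cite{ESV,Source}, the field satisfies $(1+\beta_j\partial_n)\varphi=0$ on them, where $\partial_n=\pm\partial_z$ points into the region considered and $\beta_j$ is constant. We write this as
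\begin{equation}\label{Robin}
\partial_n\varphi=h_j\varphi,\qquad h_j=-1/\beta_j,\qquad j=1,2 .
\end{equation}
The Neumann and Dirichlet conditions are $h_j=0$ and $h_j=\infty$, and formulas for the latter are understood as limits. The three regions are independent, so each face of a plate may have its own coefficient. We denote by $d$ the coordinate distance to the nearest plate. Throughout, $r>0$. Points on a Dirichlet plate, where the current vanishes, are excluded.

\medskip
\noindent{\it Bosonic Modes}
\medskip

The normalized Bunch--Davies modes that are regular on the string are, up to a phase,
\begin{equation}\label{modes}
\varphi=\frac{\eta^{D/2}K_\nu(-i\lambda\eta)}{\sqrt{\pi a^{D-1}}}\,\Psi,\qquad
\Psi=\sqrt{\frac{qp}{(2\pi)^{D-2}}}\,J_{q|n+\alpha|}(pr)\,e^{iqn\phi+i\vec k\cdot\vec x_\parallel}\,\psi(z).
\end{equation}
Here $\lambda^2=p^2+\vec k^2+k_z^2$, and $\psi$ is a real normalized eigenfunction of $-\partial_z^2$, subject to \eqref{Robin}, with eigenvalue $k_z^2$. A negative eigenvalue would give modes with $\lambda^2<0$, which have no positive-frequency form in the past. We therefore require $-\partial_z^2\ge0$ and call such boundary conditions stable.

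An exterior region with coefficient $h$ is stable exactly when $h\ge0$, since otherwise $e^{hd}$ is a bound state. Between the plates, let $h_+$ and $h_-$ be the larger and the smaller of $h_1,h_2$. Stability is equivalent to
\begin{equation}\label{stable}
h_+\ge0,\qquad h_-\ge-\frac{h_+}{1+h_+L}.
\end{equation}
Indeed, for $h_+<0$ a constant trial function has negative energy. When the second relation is an equality, $1+h_1z$ (or $z$, if $h_1=\infty$) is a nodeless zero mode, and hence the ground state. The lowest eigenvalue increases strictly with $h_-$, which proves \eqref{stable}.

We call the interior \emph{critical} when this equality holds, as it does for two Neumann plates, and \emph{gapped} otherwise. Its eigenvalues are denoted by $k_1^2<k_2^2<\cdots$. The positive ones and their eigenfunctions are given by
\begin{gather}
(k_l^2-h_1h_2)\sin k_lL=(h_1+h_2)k_l\cos k_lL,\nonumber\\
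\psi_l^2(z)=\frac{2(k_l\cos k_lz+h_1\sin k_lz)^2}{(k_l^2+h_1^2)\left[L+\sum_{j}h_j/(k_l^2+h_j^2)\right]}.
\end{gather}
In the critical case $k_1=0$ and $\psi_1$ is the normalized linear zero mode.

\section{Wightman Function}\label{WF}

Only equal times are needed for the spatial current. We start from Macdonald's formula \cite[Eq.~10.32.18]{DLMF},
\begin{equation}
K_\nu(u)K_\nu(v)=\frac12\int_0^\infty\frac{dt}{t}\,e^{-t/2-(u^2+v^2)/2t}K_\nu(uv/t),
\end{equation}
valid for $|\arg u|,|\arg v|<\pi$ and $|\arg(u+v)|<\pi/4$. We put $u=\bar v=\lambda\eta e^{i\theta}$ and $t=2\lambda^2s$, and let $\theta$ increase to $\pi/2$. Dominated convergence gives, for every real or imaginary $\nu$,
\begin{equation}\label{w}
|K_\nu(-i\lambda\eta)|^2=\frac12\int_0^\infty\frac{ds}{s}\,e^{-\lambda^2s}\,w\Big(\frac{\eta^2}{2s}\Big),
\end{equation}
where
\begin{equation}\label{wint}
w(\chi)=e^\chi K_\nu(\chi)=\int_0^\infty dt\,e^{-\chi(\cosh t-1)}\cosh\nu t .
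\end{equation}
A representation of this type was used without plates in \cite{BS,BBM}.

For real $\nu$, Eq.~\eqref{wint} shows that $w$ is positive, strictly decreasing in $\chi$ and strictly increasing in $\nu$. For any $\nu$, both $w$ and $\chi w'$ are $O(\chi^{-1/2})$ at infinity. At small argument,
\begin{equation}\label{wsmall}
w(\chi)\simeq\tfrac12n_\nu\re\left[\Gamma(\nu)(2/\chi)^\nu\right],
\end{equation}
with $n_\nu=1$ for $\nu>0$ and $n_\nu=2$ for imaginary $\nu$. For $\nu=0$ we have $w\simeq\ln(1/\chi)$. The symbol $\simeq$ means that the ratio of the two sides tends to one. If the right side oscillates, it means that the error is little-$o$ of its envelope.

Inserting \eqref{w} in the mode sum turns the sum over $\Psi$ into a product of heat kernels. The integral over $p$ is Weber's integral \cite[Eq.~10.22.67]{DLMF} and the one over $\vec k$ is Gaussian. The result is
\begin{align}\label{W}
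W(x,x')={}&\frac{q\,\eta^D}{2\pi a^{D-1}}\int_0^\infty\frac{ds}{s}\,
\frac{w(\eta^2/2s)}{(4\pi s)^{(D-1)/2}}\,H(s;z,z')\,e^{-(r^2+r'^2+\Delta\vec x_\parallel^{\,2})/4s}\nonumber\\
&\times\sum_{n=-\infty}^\infty e^{iqn(\phi-\phi')}I_{q|n+\alpha|}\Big(\frac{rr'}{2s}\Big),
\end{align}
where $H$ is the heat kernel of $-\partial_z^2$ in the region considered. The plates will enter only through
\begin{equation}
Z(s,z)=\sqrt{4\pi s}\,H(s;z,z),
\end{equation}
which equals one in their absence. The classical Robin heat kernels \cite{CJ} give
\begin{align}
Z&=1+e^{-d^2/s}-4h\int_0^\infty du\,e^{-2hu-(d+u)^2/s}&&\text{(exterior)},\label{Zext}\\
Z&=\sqrt{4\pi s}\,\sum_{l\ge1}\psi_l^2(z)\,e^{-k_l^2s}&&\text{(interior)}.\label{Zint}
\end{align}
For two Neumann or two Dirichlet plates, Poisson summation turns \eqref{Zint} into
\begin{equation}\label{images}
Z_{N,D}=\sum_{l=-\infty}^\infty\left[e^{-l^2L^2/s}\pm e^{-(z+lL)^2/s}\right].
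\end{equation}

We need three properties of $Z$. First, $H$ obeys the usual Gaussian bound at small $s$, and by the maximum principle it is strictly positive away from Dirichlet ends. Hence $Z$ is positive and stays bounded as $s\to0$.

Second, let $\tilde H$ be the kernel with $h_1$ replaced by a larger finite value $\tilde h_1$. We differentiate $\int dy\,H(s-t;z,y)\tilde H(t;y,z)$ with respect to $t$ and integrate by parts in $y$. Only the boundary term at $y=0$ survives, so
\begin{equation}\label{Duhamel}
H(s;z,z)-\tilde H(s;z,z)=(\tilde h_1-h_1)\int_0^sdt\,H(s-t;z,0)\,\tilde H(t;0,z)>0 .
\end{equation}
The same argument applies to the other faces. Thus $Z$ decreases strictly with the coefficient of each face that bounds the region, down to its Dirichlet limit.

Third, we need the behavior as $s\to\infty$. In a gapped interior,
\begin{equation}\label{Zgap}
Z\simeq\sqrt{4\pi s}\,\psi_1^2(z)\,e^{-k_1^2s}.
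\end{equation}
In all other cases, which we call gapless, $Z\simeq Z_\infty s^{-\gamma}$ with
\begin{equation}\label{gamma}
(\gamma,Z_\infty)=
\begin{cases}
\big(-\tfrac12,\ \sqrt{4\pi}\,\psi_1^2(z)\big)&\text{critical interior},\\
(0,\ 2)&\text{exterior},\ h=0,\\
\big(1,\ (d+1/h)^2\big)&\text{exterior},\ 0<h\le\infty .
\end{cases}
\end{equation}
In these cases $s^\gamma Z$ has a complete asymptotic expansion in powers of $1/s$, with real coefficients. For \eqref{Zext} this follows from Taylor's theorem applied to the exponentials. For \eqref{Zint} the corrections to the zero mode are exponentially small.

\section{VEV of the Current Density}\label{Current}

The particle and antiparticle contributions to the charge density cancel. The components along $r$, $z$ and $\vec x_\parallel$ vanish, because the radial and longitudinal mode functions are real and the spectrum is even in $\vec k$. The remaining component is
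\begin{equation}
\langle j_\phi\rangle=ie\lim_{x'\to x}\left(\partial_\phi-\partial_{\phi'}+2ieA_\phi\right)W(x,x').
\end{equation}
We split the points along $z$, which allows differentiation under the integral in \eqref{W}. The operator multiplies the $n$th term by $-2eq(n+\alpha)$. The Hadamard subtraction contributes nothing: off the string the potential is locally pure gauge, and once it is gauged away the subtraction is even in $\phi-\phi'$. Raising the index with $g^{\phi\phi}=-\eta^2/(ar)^2$, we obtain
\begin{equation}\label{main}
\boxed{\ \jp=\frac{e\,\eta^{D+2}}{\pi a^{D+1}r^2}\int_0^\infty\frac{ds}{s\,(4\pi s)^{D/2}}\;
w\Big(\frac{\eta^2}{2s}\Big)\,S\Big(\frac{r^2}{2s}\Big)\,Z(s,z)\ }
\end{equation}
with
\begin{equation}\label{S}
S(x)=q^2e^{-x}\sum_{n=-\infty}^\infty(n+\alpha)\,I_{q|n+\alpha|}(x).
\end{equation}
The limit $z'\to z$ is justified by dominated convergence, using the bound \eqref{Sbound} below and $H(s;z,z')^2\le H(s;z,z)H(s;z',z')$.

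The function $S$ is odd and of period one in $\alpha$, so it vanishes at $\alpha=0$ and $\alpha=1/2$. \emph{From now on we take $0<\alpha<1/2$.} The term $n=0$ then dominates at small argument:
\begin{equation}\label{Ssmall}
S(x)\simeq\frac{q}{\Gamma(q\alpha)}\Big(\frac x2\Big)^{q\alpha},\qquad x\to0 .
\end{equation}

For large $x$ we use the summation formula of \cite{BMM}, quoted as Eq.~(2.27) in \cite{BBM}. It states that $S(x)=2x\,\mathsf A[e^{-2xv^2}]$, where $\mathsf A$ acts on functions of $v$ by
\begin{gather}
\mathsf A[f]=\sum_{0<k<q/2}\sin\frac{2\pi k}{q}\,\sin(2\pi k\alpha)\,f\Big(\sin\frac{\pi k}{q}\Big)
+\frac{q}{2\pi}\int_0^\infty dy\,G(y)\sinh y\,f\Big(\cosh\frac y2\Big),\label{A}\\
G(y)=\frac{\sin(\pi q\alpha)\sinh[q(1-\alpha)y]-\sin[\pi q(1-\alpha)]\sinh(q\alpha y)}{\cosh qy-\cos\pi q}.\nonumber
\end{gather}
For $q>2$ the term $k=1$ dominates. For $q\le2$ only the integral is present, and Laplace's method applies at $y=0$. There $G(y)\sinh y$ tends to $\sin2\pi\alpha$ if $q=2$, and behaves as $G'(0)y^2$ if $q<2$. Therefore
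\begin{equation}\label{Slarge}
S(x)\simeq Cx^\epsilon e^{-2\sigma^2x},\qquad
(\sigma,\epsilon,C)=
\begin{cases}
\big(\sin\frac\pi q,\ 1,\ 2\sin\frac{2\pi}{q}\sin2\pi\alpha\big)&q>2,\\[2pt]
\big(1,\ \frac12,\ \sqrt{2/\pi}\,\sin2\pi\alpha\big)&q=2,\\[2pt]
\big(1,\ -\frac12,\ qG'(0)/\sqrt{2\pi}\big)&1\le q<2,
\end{cases}
\end{equation}
where
\begin{equation}
G'(0)=q\,\frac{(1-\alpha)\sin\pi q\alpha-\alpha\sin\pi q(1-\alpha)}{1-\cos\pi q}.
\end{equation}
In all cases $C>0$. For $q<2$ this holds because $\sin u/u$ is positive and decreasing on $(0,\pi)$, and nonpositive on $[\pi,2\pi]$. Equations \eqref{Ssmall} and \eqref{Slarge} give the global bound
\begin{equation}\label{Sbound}
|S(x)|\le c\,x^{q\alpha}e^{-\sigma^2x}.
\end{equation}

The integral \eqref{main} thus always converges at $s=0$. In a gapped interior it also converges at infinity, by \eqref{Zgap}. In the gapless cases with $\nu>0$, the integrand is asymptotic to a positive multiple of $s^{\nu-1-D/2-\gamma-q\alpha}$. For zero or imaginary $\nu$, the factor $w$ grows at most logarithmically and the integral converges. We conclude that \emph{the current is finite if and only if}
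\begin{equation}\label{nuc}
\re\nu<\nu_c=
\begin{cases}
\infty&\text{gapped interior},\\
(D-1)/2+q\alpha&\text{critical interior},\\
D/2+q\alpha&\text{exterior},\ h=0,\\
D/2+1+q\alpha&\text{exterior},\ 0<h\le\infty .
\end{cases}
\end{equation}
For example, a massless minimally coupled field has $\nu=D/2$. Its current is always finite outside the plates and in a gapped interior. Between two Neumann plates it is finite only if $q\alpha>1/2$. Condition \eqref{nuc} is assumed below.

\subsection{Direction and Monotonicity of the Current for Real $\nu$}\label{Sign}

Both \eqref{S} and \eqref{A} contain, in general, terms of either sign. To find the sign of $S$ we use the theorem of Hartman and Watson \cite{HW} (see also \cite{Yor}). It states that for each $x>0$ there is a probability measure $P_x$ on $(0,\infty)$ such that
\begin{equation}\label{HW}
I_{|\mu|}(x)=I_0(x)\int P_x(dt)\,e^{-\mu^2t/2}\qquad\text{for all real }\mu .
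\end{equation}

Let $\Theta=\sum_ne^{-q^2t(n+\alpha)^2/2}$, $Q=e^{-2\pi^2/(q^2t)}$ and $u=\cos^2\pi\alpha$. Poisson summation and the Jacobi triple product give
\begin{equation}
\Theta=\sqrt{\frac{2\pi}{q^2t}}\;\prod_{l\ge1}(1-Q^{2l})\left[(1-Q^{2l-1})^2+4Q^{2l-1}u\right].
\end{equation}
This is an entire function of $u$ whose Taylor coefficients are all positive. Hence $\partial_u\Theta$ is positive and strictly increasing for $u\ge0$. This property of the theta function was used by Montgomery \cite{Mont}.

We insert \eqref{HW} in \eqref{S}. The sum and the integral can be exchanged, because $\sum_n|n+\alpha|I_{q|n+\alpha|}(x)$ converges. The sum over $n$, including the factor $q^2$, becomes $-t^{-1}\partial_\alpha\Theta$. Since $\partial_\alpha u=-\pi\sin2\pi\alpha$, we find
\begin{equation}\label{Spos}
S(x)=\pi\sin(2\pi\alpha)\,e^{-x}I_0(x)\int\frac{P_x(dt)}{t}\,\partial_u\Theta>0 .
\end{equation}
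Moreover, $S(x)/\sin2\pi\alpha$ decreases strictly with $\alpha$.

For real $\nu$, all three factors in \eqref{main} are now known to be positive. Each of them depends on a separate set of parameters. Equations \eqref{wint}, \eqref{Duhamel} and \eqref{Spos} therefore give the following properties, at every point and for every $D$, $q$ and stable boundary condition.
\begin{enumerate}
\item[(i)] $\jp/e>0$. The current circulates in the sense that opposes the fractional flux $-2\pi\alpha/e$.
\item[(ii)] $\jp/e$ decreases strictly with the coefficient $h_j$ of each face that bounds the region. For $0<h_j<\infty$ it lies strictly between the Dirichlet value and the (possibly infinite) Neumann value.
\item[(iii)] $\jp/e$ decreases strictly with $m^2+\xi R$, as long as $\nu$ stays real.
\item[(iv)] $\jp/(e\sin2\pi\alpha)$ decreases strictly with $\alpha$. In particular, the magnitude of the current decreases on $1/4\le\alpha<1/2$.
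\end{enumerate}

\subsection{Azimuthal Current in the Exterior Regions}\label{Single}

Let $\mathcal J(\ell)$ be the right side of \eqref{main} with $Z$ replaced by $e^{-\ell^2/s}$. It is finite for $\re\nu<D/2+q\alpha$, and $\mathcal J(0)$ is the current without plates. In this range \eqref{Zext} gives the plate-induced part
\begin{equation}\label{jb}
\jp_b\equiv\jp-\mathcal J(0)=\mathcal J(d)-4h\int_0^\infty du\,e^{-2hu}\mathcal J(d+u).
\end{equation}
For $h>0$ and $D/2+q\alpha\le\nu<\nu_c$, the total current is finite although $\mathcal J(0)$ is not.

If also $\re\nu<D/2+1$, we may substitute \eqref{A} and integrate over $s$ first. The Laplace transform of $\chi^{D/2}K_\nu(\chi)$ is a hypergeometric function, and we get
\begin{align}\label{Jclosed}
\mathcal J(\ell)={}&\frac{2e\,\Gamma(\frac D2+1+\nu)\Gamma(\frac D2+1-\nu)}{(4\pi)^{(D+1)/2}\,\Gamma(\frac{D+3}{2})\,a^{D+1}}\nonumber\\
&\times\mathsf A\left[F\Big(\tfrac D2+1+\nu,\tfrac D2+1-\nu;\tfrac{D+3}{2};1-\frac{r^2v^2+\ell^2}{\eta^2}\Big)\right].
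\end{align}
For $D=3$ and $\ell=0$ this agrees with Eq.~(2.32) of \cite{BBM}.

For Neumann and Dirichlet plates, \eqref{jb} reduces to $\pm\mathcal J(d)$. Between them, \eqref{images} gives $\sum_l[\mathcal J(lL)\pm\mathcal J(z+lL)]$ when $\re\nu<(D-1)/2+q\alpha$. These are the expressions of \cite{Source}, with two differences. The overall sign of the contravariant component is opposite, and Eq.~(4.12) of \cite{Source} has $q/\pi$ and $\cosh y$ where \eqref{A} has $q/2\pi$ and $\cosh(y/2)$. On both points \eqref{Jclosed} agrees with \cite{BBM}.

Consider now points far from the plate, with $r$, $\eta$ and $h$ fixed. We rescale $s$ by $\ell^2$ in $\mathcal J(\ell)$ and use \eqref{wsmall} and \eqref{Ssmall}. The limit is dominated, by \eqref{Sbound} and $|w|\le c(1+\chi^{-\re\nu})$, and it leaves a gamma integral. For every $h>0$ the weight $4he^{-2hu}$ in \eqref{jb} has total mass two. With $\kappa=D/2+q\alpha-\nu$ we obtain
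\begin{equation}\label{fard}
\jp_b\simeq\pm\frac{n_\nu\,e\,q\,(r/\eta)^{2q\alpha-2}}{2\pi^{D/2+1}\Gamma(q\alpha)\,a^{D+1}}
\re\left[\Gamma(\nu)\Gamma(\kappa)\Big(\frac{\eta}{2d}\Big)^{2\kappa}\right],\qquad d\to\infty .
\end{equation}
The upper sign applies for $h=0$ and the lower sign for all $h>0$. The decay exponent $D+2q\alpha-2\nu$ depends on the flux, as does the analogous one for a compactified string \cite{BBM}. It equals the exponent $D+2-2\nu$ quoted in \cite{Source} only when $q\alpha=1$.

For points far from the string we put $x=r^2/2s$ in \eqref{main}:
\begin{equation}\label{xform}
\jp=\frac{2e\,(\eta/r)^{D+2}}{(2\pi)^{D/2+1}a^{D+1}}\int_0^\infty dx\,x^{D/2-1}S(x)\,w\Big(\frac{\eta^2x}{r^2}\Big)Z\Big(\frac{r^2}{2x},z\Big).
\end{equation}
Define $M(\zeta)=\int_0^\infty dx\,x^{\zeta-1}S(x)$ for $\re\zeta>-q\alpha$. It is positive for real $\zeta$, by \eqref{Spos}. We have $Z\le cs^{-\gamma}$ in the exterior and $Z\le c(1+\sqrt s)$ in a critical interior. Dominated convergence then gives, in every gapless case, as $r\to\infty$,
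\begin{equation}\label{farr}
\jp\simeq\frac{n_\nu\,e\,Z_\infty\,(2/r^2)^{\gamma}}{(2\pi)^{D/2+1}a^{D+1}}
\re\left[2^\nu\Gamma(\nu)\,M\Big(\frac D2+\gamma-\nu\Big)\Big(\frac\eta r\Big)^{D+2-2\nu}\right].
\end{equation}
For $\nu=0$, the bound on $w$ is $c(1+|\ln\chi|)$, and $n_\nu\Gamma(\nu)$ is replaced by $4\ln(d/\eta)$ in \eqref{fard} and by $4\ln(r/\eta)$ in \eqref{farr}. For imaginary $\nu$, Eq.~\eqref{farr} presumes that its factor $M$ is nonzero. Subsection \ref{Heavy} does not need this assumption.

By \eqref{gamma}, any $h>0$ suppresses the total current by two additional powers of $r$. At leading order the plate acts as a Dirichlet plate moved back by the distance $1/h$.

\subsection{Azimuthal Current between the Plates}\label{Between}

The interior current is given by \eqref{main} and \eqref{Zint}. In the critical case, \eqref{farr} applies with $\gamma=-1/2$, and the decay exponent is $D+1-2\nu$.

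In the gapped case, \eqref{Zgap} and \eqref{Slarge} produce the factor $\exp(-k_1^2s-\sigma^2r^2/s)$, whose maximum is at $s_*=\sigma r/k_1$. We set $s=s_*e^t$ and $\chi_*=\eta^2/2s_*$. The integral in \eqref{main} becomes
\begin{equation}
\int_{-\infty}^\infty dt\,B(t)\,w(\chi_*e^{-t})\,e^{-2k_1\sigma r\cosh t},\qquad
B=\frac{e^{\sigma^2r^2/s}S\;e^{k_1^2s}Z}{(4\pi s)^{D/2}} .
\end{equation}
The bounds $e^{2\sigma^2x}S(x)\le c(1+x)^\epsilon$ and $e^{k_1^2s}Z\le c(1+s)^{1/2}$ hold for all arguments. Hence $B(t)/B(0)\le ce^{c|t|}$ uniformly for large $r$. This ratio tends to one when $t=O(r^{-1/2})$.

For real $\nu$ the function $\chi w'/w$ is bounded on $(0,\infty)$, so $w(\chi_*e^{-t})/w(\chi_*)$ lies between $e^{-c|t|}$ and $e^{c|t|}$. For imaginary $\nu$ the functions $w$ and $\chi w'$ are bounded, so $|w(\chi_*e^{-t})-w(\chi_*)|\le c|t|$. We rescale $t$ by $r^{-1/2}$ and use $\cosh t\ge1+t^2/2$. Dominated convergence leaves a Gaussian integral, and as $r\to\infty$,
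\begin{equation}\label{screen}
\jp\simeq\frac{e\,C\,\eta^{D+2}\psi_1^2(z)}{a^{D+1}r^2\sqrt{\pi k_1\sigma r}}
\Big(\frac{k_1}{4\pi\sigma r}\Big)^{\frac{D-1}{2}}\Big(\frac{k_1r}{2\sigma}\Big)^{\epsilon}
K_\nu\Big(\frac{k_1\eta^2}{2\sigma r}\Big)\,e^{-2k_1\sigma r}.
\end{equation}

The total current is therefore screened on the comoving length $1/(2k_1\sigma)$. This length is independent of the mass, the curvature coupling and the flux. For Dirichlet plates it equals $L/(2\pi\sigma)$. The power-law tails of the separate plate-free, single-plate and interference terms used in \cite{Source} thus cancel to all orders when the interior is gapped.

\subsection{Reversals of the Current for Imaginary $\nu$}\label{Heavy}

We now show that property (i) fails for every imaginary $\nu$ and every stable boundary condition. At fixed $\eta$ and $z$, there are a positive function $E(r)$ and a constant $\delta$ such that, as $r\to\infty$,
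\begin{equation}\label{rev}
\jp=e\,E(r)\left[\cos(\Omega\ln r+\delta)+o(1)\right],\qquad
\Omega=\begin{cases}|\nu|&\text{gapped},\\ 2|\nu|&\text{gapless}.\end{cases}
\end{equation}
In the gapped case this follows at once from \eqref{screen} and \eqref{wsmall}.

In the gapless case the complex amplitude in \eqref{farr} might vanish for special parameters, so we expand to all orders. Writing $K_\nu$ in terms of $I_{\pm\nu}$ gives, with $\chi=\eta^2/2s$,
\begin{gather}
w(\chi)=\re\left[\Gamma(\nu)(2/\chi)^\nu U\right],\nonumber\\
U=\Gamma(1-\nu)(\chi/2)^\nu e^\chi I_{-\nu}(\chi)={}_1F_1\big(\tfrac12-\nu;1-2\nu;\eta^2/s\big).\label{U}
\end{gather}
Let $P$ be the real asymptotic series of $s^\gamma Z$ in powers of $1/s$. Write $UP=\sum_nc_ns^{-n}$, so that $c_0=Z_\infty\ne0$. For $N\ge1$, truncating this series after $N$ terms changes $wZ$ by $O(s^{-\gamma-N})$. This estimate holds for all $s>0$, since $wZ$ is bounded at small $s$. Substitution in \eqref{xform} gives
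\begin{equation}\label{allorders}
r^{D+2+2\gamma}\jp=\sum_{n<N}r^{-2n}\re\left[b_n\,M\Big(\frac D2+\gamma+n-\nu\Big)r^{2\nu}\right]+O(r^{-2N}),
\end{equation}
where $b_n$ is $c_n$ times a nonzero constant. It remains to show that some amplitude in this sum is nonzero.

First, infinitely many $c_n$ are nonzero. Otherwise $UP=T$ would be a nonzero polynomial in $1/s$. Conjugating the coefficients gives $\bar UP=\bar T$, and hence the identity $U\bar T=\bar UT$ between entire functions of $1/s$. Then $U/\bar U=T/\bar T$ would have a limit as $\chi\to+\infty$. But by \eqref{U} this ratio is asymptotic to a nonzero multiple of $\chi^{2i|\nu|}$, which has no limit.

Second, \eqref{Slarge} implies $M(\zeta)\simeq C\,\Gamma(\zeta+\epsilon)(2\sigma^2)^{-\zeta-\epsilon}$ as $\re\zeta\to\infty$ with the imaginary part fixed. Indeed, the error is little-$o$ of the same expression evaluated at $\re\zeta$, and $|\Gamma(\zeta+\epsilon)|/\Gamma(\re\zeta+\epsilon)\to1$. So the factor $M$ in \eqref{allorders} is nonzero for all large $n$.

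The first nonvanishing term of \eqref{allorders} now yields \eqref{rev}. Together with Subsection \ref{Sign}, this proves that \emph{the current has one direction throughout a region if and only if $\nu$ is real}. For imaginary $\nu$, the reversals approach a geometric progression in $r$ with ratio $e^{\pi/\Omega}$. Opening a gap squares this ratio, because the dominant value of $s$ then grows as $r$ rather than $r^2$.

\section{Magnetic Flux Induced by the Plates}\label{Back}

We now set $D=3$ and use the current as the source in $\nabla_\mu F^{\mu\lambda}=\langle j^\lambda\rangle$. We work at leading order in $e^2$ with $\alpha$ fixed, so the source is evaluated in the unperturbed background. The plates are transparent to the electromagnetic field, and plate $j$ has the coefficient $h_j\in[0,\infty]$ on both faces.

The flux produced by the plate-free current depends logarithmically on the core radius, as in flat space \cite{SV}, and is independent of $h_1,h_2$. By linearity we can study separately the flux produced by $\jp_b=\jp-\mathcal J(0)$, whose integrand contains $Z-1$ in place of $Z$. This source is defined in all three regions when
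\begin{equation}\label{nustar}
\re\nu<\nu_*=\begin{cases}1+q\alpha&h_1=h_2=0,\\ 3/2+q\alpha&\text{otherwise},\end{cases}
\end{equation}
which we assume.

We write the induced potential as $\delta A_\phi=-r\mathcal A$. The flux through the coaxial disc of radius $r$ at height $z$ is then $\Phi_b=2\pi r\mathcal A/q$. By conformal invariance, the Maxwell equations reduce to
\begin{equation}\label{Maxwell}
\Big(\partial_\eta^2-\partial_r^2-\frac1r\partial_r+\frac1{r^2}-\partial_z^2\Big)\mathcal A=\frac{a^4}{\eta^4}\,r\jp_b .
\end{equation}
The operator does not contain $q$. Multiplying by $\cos\theta$, with an auxiliary angle $\theta$ of period $2\pi$, turns \eqref{Maxwell} into the wave equation in flat three-dimensional space. We choose the retarded solution, which has no incoming radiation. It samples the source at the time $\eta+X$ with weight $1/(4\pi X)$, where
\begin{equation}
X^2=r^2+r'^2-2rr'\cos\theta+(z-z')^2 .
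\end{equation}
Inserting \eqref{main} and doing the angular integral first, we find
\begin{equation}\label{flux}
\Phi_b(\eta,r,z)=\frac{e\,r}{2\pi q}\int_{-\infty}^\infty dz'\int_0^\infty dr'\int_0^\infty\frac{ds}{s(4\pi s)^{3/2}}\,
S\Big(\frac{r'^2}{2s}\Big)\left[Z(s,z')-1\right]\mathcal G,
\end{equation}
where
\begin{equation}\label{kernel}
\mathcal G=\int_0^{2\pi}d\theta\,\cos\theta\,f(X),\qquad
f(X)=\Big(1+\frac\eta X\Big)\,w\Big(\frac{(\eta+X)^2}{2s}\Big).
\end{equation}

Let us show that \eqref{flux} converges absolutely. Let $d'$ be the distance from $z'$ to the nearest plate, and put $\rho^2=r'^2+d'^2$. Equations \eqref{Zext}, \eqref{images} and \eqref{Duhamel} give $Z_D\le Z\le Z_N$ and $|Z-1|\le Z_N-1$ in all regions. It follows that
\begin{equation}\label{Zb}
|Z-1|\le c\,e^{-d'^2/s}
\end{equation}
in the exterior, and in the interior for $s\le L^2$. In a gapped interior $Z$ is bounded, so \eqref{Zb} holds there for all $s$. Between two Neumann plates it holds with an extra factor $1+\sqrt s$.

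Choose $b_*$ with $\max(1/2,\re\nu)<b_*<\nu_*$. Then $|w|+|\chi w'|\le c(\chi^{-1/2}+\chi^{-b_*})$ for all $\chi$. For a fixed observation point we have $\eta+X\ge c\rho$, and therefore
\begin{equation}
|\mathcal G|\le c\,\Lambda\sum_{b\in\{1/2,\,b_*\}}\rho^{1-2b}s^b,\qquad \Lambda=\int_0^{2\pi}\frac{d\theta}{X}.
\end{equation}
For $r'<r/2$ the same bound holds with $\Lambda=r'$. To see this, subtract a constant from $f$ in \eqref{kernel} and use the mean value theorem, noting that $X\ge r/2$ and that $X$ varies with $\theta$ by at most $2r'$.

By \eqref{Sbound} and \eqref{Zb}, the integral over $s$ is bounded by
\begin{equation}
c\,\Lambda\sum_b\rho^{1-2b}r'^{\,2q\alpha}\int_0^\infty ds\,s^{b-5/2-q\alpha}e^{-\sigma^2\rho^2/2s}\le\frac{c\,\Lambda}{\rho^2}.
\end{equation}
Between Neumann plates there is an extra factor $1+\rho$. In both cases the integral converges because $b_*<\nu_*$.

This bound is integrable in $(r',z')$. It is $O(1/\rho)$ where the string meets a plate, and it has only a logarithmic singularity at the observation point. At infinity it is $O(\rho^{-3})$, or $O(\rho^{-2})$ on the strip between Neumann plates. Thus \emph{$\Phi_b$ is finite without a core cutoff}, for real and imaginary $\nu$. The estimates are locally uniform in the observation point. Hence \eqref{flux} is the limit of retarded solutions with truncated sources, and it solves \eqref{Maxwell} for $r>0$ in the sense of distributions.

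Now let $\nu$ be real. By \eqref{wint}, $f$ is a product of two positive, strictly decreasing functions of $X$. Pairing $\theta$ with $\pi-\theta$ gives
\begin{equation}
\mathcal G=2\int_0^{\pi/2}d\theta\,\cos\theta\left[f(X_\theta)-f(X_{\pi-\theta})\right]>0 .
\end{equation}
The kernel is therefore positive despite the retardation and the time dependence of the source. Together with \eqref{Spos} and \eqref{Duhamel}, this shows that \emph{$\Phi_b/e$ decreases strictly with $h_1$ and with $h_2$, for every disc and at every time}.

In every region $Z_N>1$ by the image formulas, and $Z_D<1$ by the maximum principle. Consequently
\begin{equation}\label{order}
\frac1e\,\Phi_b\Big|_{h_1=h_2=\infty}<0<\frac1e\,\Phi_b\Big|_{h_1=h_2=0},
\end{equation}
each inequality holding in the corresponding range \eqref{nustar}. Since the fractional flux of the string is $-2\pi\alpha/e$, Neumann plates add to its screening and Dirichlet plates reduce it.

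Finally, take $h_1=h_2=h$ and $0\le\nu<1+q\alpha$. The bound $|Z-1|\le Z_N-1$ makes $\Phi_b$ continuous on $0\le h\le\infty$. For each disc and time there is thus exactly one value of $h$ at which the plates leave the flux unchanged.

\section{Conclusions}\label{Conc}

We have determined the vacuum current of a flux-carrying string between and outside two plates in dS spacetime for all stable Robin conditions. The result \eqref{main} contains the Dirichlet and Neumann cases of \cite{Source}. It holds in the range \eqref{nuc}, beyond which the current diverges.

For $m^2a^2+\xi D(D+1)\le D^2/4$, the current opposes the fractional flux everywhere, and its magnitude decreases strictly with the mass and with each $h_j$. For all heavier fields it reverses infinitely often, according to \eqref{rev}. Between the plates it is exponentially screened, Eq.~\eqref{screen}, unless the coefficients lie on the critical curve in \eqref{stable}. Outside the plates, its boundary-induced part decays with the flux-dependent exponent in \eqref{fard}.

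In $D=3$, the retarded magnetic flux generated by the plates is given by \eqref{flux}. It is finite for an infinitely thin string. For real $\nu$ it is monotonic in the Robin parameters and has the signs \eqref{order}. This solves, at leading order, the electromagnetic part of the back-reaction problem raised in \cite{Source}. The response of the scalar field to the induced potential and the correction to the metric are not treated here.

\end{document}
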